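# A short proof of Nessonov's classification of admissible representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give one short proof of the classification of admissible factor representations of the complex groups GL(∞), Sp(2∞), O(2∞) and of the motion groups $G_n^I$. It assumes no earlier classification. The classification of spherical representations and the duality with compact groups are proved along the way.

## 1. Introduction

Olshanski introduced admissible representations and constructed a family of them from the Weil representation [O]; see [Ne] for a survey. Nessonov [N1, Theorems 0.3 and 0.4] proved that this construction gives all admissible factor representations of the groups above.

His is the only proof known to me. It starts from the classification of the spherical representations of GL(∞) [N2] and from a second such classification for $G_n^I$. It also uses Kirillov's classification of tame representations, Olshanski's semigroup theorem, and duality theorems that are stated there without proof. It treats GL(∞) first, then $G_n^I$, and then Sp and O by solving cocycle equations.

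**What is new** is a proof that uses none of these results and treats all the groups together. It has three steps.

1. The spectrum of a large abelian subgroup consists of infinite matrices $X$. Their rank is constant, and the law of large numbers shows that it is finite.
2. A matrix of rank $m$ is determined by $m$ rows and $m$ columns, through the Schur complement formula. This formula forces the group to act by the Weil representation.
3. The vacuum state is invariant under exchanging two variables, so it is pure. It is invariant under rotating them, so it is Gaussian.

**Credit.** The notion of rank, and its link with the Weil representation for finite-dimensional groups, are due to Howe [H] and Li [L]. Lemma 4 goes back to Olshanski. For Sp and O, the subgroup $J$ of §5 and the matrix relations of Lemma 1 occur in [N1]. Step 3 adapts the proof of the quantum de Finetti theorem [S, HM] and Maxwell's characterization of the Gaussian. Everything we need from these sources is proved below.

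**Tools.** Besides the spectral theorem, the Peter–Weyl theorem and standard linear algebra and measure theory, we use four classical facts.

* The Weil representation of a finite-dimensional complex group exists, with the formulas (1) below [W].
* (Stone–von Neumann.) Two continuous unitary representations of $\mathbb R^d$ that satisfy the commutation relations of translations and modulations on $L^2(\mathbb R^d)$ form a multiple of that irreducible pair.
* (Hewitt–Savage.) A function of an infinite i.i.d. sequence that is invariant under finite permutations is almost surely constant.
* A representation on a separable space is a direct integral of factor representations over a standard measure space. If almost all fibres of a direct integral over such a space are equivalent to one representation, then the integral is a multiple of it [D, §§8.1, 8.4, 18.7].

## 2. The theorem

All matrices are complex, and group elements differ from $1$ in finitely many entries. Put $\mathbf e(t)=\exp(i\operatorname{Re}t)$.

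**Case (GL).** For $n\ge0$, the group $G=G_n^I$ consists of the matrices
$$\begin{pmatrix}1_n&0\\h&g\end{pmatrix}=\mathbf t(h)\,\mathbf d(g),\qquad \mathbf d(g)=\operatorname{diag}(1_n,g),\quad g\in GL(\infty).$$
Thus $G_0^I=GL(\infty)$. We call the first $n$ indices *extra* and number the others by $\Sigma=\{\pm1,\pm2,\dots\}$.

**Cases (Sp) and (O).** Let $\varepsilon=1$ and $\varepsilon=-1$ respectively. Use blocks indexed by $-1,-2,\dots$ and by $1,2,\dots$. Then $G$ is the group preserving the bilinear form $\begin{pmatrix}0&-1\\ \varepsilon&0\end{pmatrix}$. It is generated by
$$\mathbf d(g)=\begin{pmatrix}(g^t)^{-1}&0\\0&g\end{pmatrix},\qquad \mathbf n(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix}\quad(x^t=\varepsilon x),$$
and by the elements $w_j$ that act as $\begin{pmatrix}0&-1\\ \varepsilon&0\end{pmatrix}$ in the coordinates $-j,j$. Here $\Sigma=\{1,2,\dots\}$.

In all cases, let $G_p$ be the subgroup involving only the indices $\pm1,\dots,\pm p$ and the extra ones. Let $s_p:G\to G$ be the shift of indices $\pm j\mapsto\pm(j+p)$. Its image $G^p$ commutes with $G_p$. Let $K$ be the group of unitary matrices in $G$, and put $K^p=s_p(K)$.

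Representations are unitary and strongly continuous on each $G_p$. A factor representation is **admissible** if some $K^p$ fixes a nonzero vector.

### The Weil representation

Fix $m\ge0$. In case (GL), fix an $n\times m$ matrix $z$. In the other cases, fix an invertible $m\times m$ matrix $R=\varepsilon R^t$.

Put $L=L^2(\mathbb C^m)$ and $\Sigma_p=\{j\in\Sigma:|j|\le p\}$. The group $G_p$ acts on $L^{\otimes\Sigma_p}$, a space of functions of a matrix $\lambda$ with columns $\lambda_j\in\mathbb C^m$, by
$$\begin{aligned}
\omega(\mathbf d(g))f(\lambda)&=|\det g|^m f(\lambda g), &
\omega(\mathbf t(h))f(\lambda)&=\mathbf e(\operatorname{tr}z\lambda h)f(\lambda),\\
\omega(\mathbf n(x))f(\lambda)&=\mathbf e(\tfrac12\operatorname{tr}\lambda^tR\lambda x)f(\lambda), &
\omega(w_j)&=\mathcal F\text{ in the variable }\lambda_j ,
\end{aligned}\tag{1}$$
where
$$\mathcal Ff(v)=(2\pi)^{-m}|\det R|\int\mathbf e(v^tRv')f(v')\,dv'.$$
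The change of variable $v\mapsto cv$ in $L$ replaces $z$ by $zc$ and $R$ by $c^tRc$.

### Gaussian representations

A *parameter* $\theta$ consists of $m$, a Hermitian $m\times m$ matrix $A$, and the following data.

* In case (GL): a matrix $z$ and a real number $\beta$.
* In the other cases there are no further data, but we require $A^t=-PAP^{-1}$. Here $P=1$ for (Sp), while for (O) the number $m$ is even and $P=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$. We put $R=P\sqrt{1+4A^2}$ and $\beta=0$.

Let
$$S=1-2iA,\qquad \psi_A(v)=\pi^{-m/2}\exp(-\tfrac12v^*Sv).$$
Define $\Pi_\theta(g)=|\det g|^{i\beta}\omega(g)$ on the infinite tensor product $\bigotimes_{j\in\Sigma}(L,\psi_A)$. Dividing by $\psi_A$ in each factor identifies this space with $L^2(\Lambda,\nu)$. Here $\Lambda$ is the space of $m\times\Sigma$ matrices and $\nu$ is the standard Gaussian measure.

The compact group
$$C=\{u\in U(m):\ uA=Au,\ \text{ and } zu=z\ \text{ (respectively } u^tRu=R)\}$$
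acts on $\Lambda$ from the left and commutes with $\Pi_\theta$. For an irreducible representation $(\rho,V_\rho)$ of $C$, let $\Pi_{\theta,\rho}$ be the resulting representation of $G$ on
$$F_\rho=\{f\in L^2(\Lambda,\nu;V_\rho):f(u\lambda)=\rho(u)f(\lambda)\}.$$
By the Peter–Weyl theorem, $\Pi_\theta=\bigoplus_\rho(\dim\rho)\,\Pi_{\theta,\rho}$.

> **Theorem.**
> (a) For each $\theta$, the representations $\Pi_{\theta,\rho}$ are admissible, irreducible and pairwise inequivalent.
> (b) Every admissible factor representation of $G$ is a multiple of some $\Pi_{\theta,\rho}$.

Part (b) is Theorems 0.3 and 0.4 of [N1], where the spaces $F_\rho$ appear as the ranges of the projections $P_{k\rho}$. Part (a) gives Theorem 0.1 and Proposition 1.4 there.

Apart from sign conventions, our formulas differ from those of the preprint only by correcting misprints: the omitted Jacobian $|\det g|^m$, the normalization of the exponents in its §1, and the sign in the condition on $A$ for (O). Compare its Lemma 6.10 and formula (32).

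## 3. The Gaussian representations

We use the Gaussian integral
$$\int_{\mathbb C^m}e^{-v^*Mv+b^*v+v^*c}\,dv=\frac{\pi^m}{\det M}\,e^{b^*M^{-1}c}\qquad(M+M^*>0).\tag{2}$$

**Lemma 1.** *Let $A$ be Hermitian and let $R=\varepsilon R^t$ be invertible. Put $T=\sqrt{1+4A^2}$ and $U=RT^{-1}$. Then $\mathcal F\psi_A\in\mathbb C\psi_A$ if and only if $U$ is unitary and $UAU^*=-A^t$. In that case $U^t=\varepsilon U$ and $\mathcal F\psi_A=\psi_A$.*

*Proof.* By (2),
$$\mathcal F\psi_A(v)=\pi^{-m/2}\frac{|\det R|}{\det S}\exp(-\tfrac12v^tRS^{-1}R^*\bar v).$$
So the condition is $RS^{-1}R^*=S^t$, that is, $U(1+2iA)U^*=1-2iA^t$. Comparing Hermitian and skew-Hermitian parts gives the first claim.

If the condition holds, then $R=UT=T^tU$, and hence $U^t=\varepsilon U$. Also the spectrum of $A$ is symmetric about $0$, so $\det S=\det T=|\det R|$. ∎

For $a>0$ put
$$M_a=\tfrac12(a^2S+S^*),\qquad \Phi_a(b)=a^m(\det M_a)^{-1}\exp(-\tfrac14b^*M_a^{-1}b).$$
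By (2),
$$\int a^m\mathbf e(b^*v)\,\psi_A(av)\overline{\psi_A(v)}\,dv=\Phi_a(b),\qquad
\int a^m\psi_A(av+y)\overline{\psi_A(v)}\,dv=\Phi_a(Sy).\tag{3}$$
Let $A=\sum\alpha E_\alpha$ be the spectral decomposition, and put $\tau=(a^2-1)/(a^2+1)$. Then
$$b^*M_a^{-1}b=\frac2{a^2+1}\sum_\alpha\frac{b^*E_\alpha b}{1-2i\tau\alpha}.$$
The functions $(1-2i\tau\alpha)^{-1}$ of $\tau$ are linearly independent. Therefore, for given $A$,
$$\text{the numbers }\Phi_a(rb),\ \ a,r\in\mathbb Q_{>0},\ \text{ determine all the }b^*E_\alpha b.\tag{4}$$

**Lemma 2.** *The function $\varphi_\theta(g)=\langle\Pi_\theta(g)1,1\rangle$ determines $\Pi_\theta$ up to equivalence.*

*Proof.* Let $\delta_a$ multiply the coordinate $1\in\Sigma$ by $a$. Then
$$\varphi_\theta(\mathbf d(\delta_a))=a^{m+i\beta}/\det M_a.$$
The behaviour as $a\to0$ determines $m$ and $\beta$. Then $\det M_a$ determines the eigenvalues of $A$ with their multiplicities.

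In cases (Sp) and (O), $iA$ lies in the Lie algebra of the compact orthogonal or symplectic group $\{u\in U(m):u^tPu=P\}$. Its eigenvalues determine its conjugacy class under this group, and conjugate matrices give equivalent representations.

In case (GL), a unitary change of variable lets us assume that two parameters with the same $\varphi_\theta$ have the same $A$. Let $h$ be supported in row $1$. By (3),
$$\varphi_\theta(\mathbf t(h)\mathbf d(\delta_a))=a^{i\beta}\Phi_a(z^*h^*).$$
By (4), this determines every $zE_\alpha z^*$. So $z$ is determined up to $z\mapsto zu$, where $u$ is unitary and commutes with $A$. ∎

**Proposition 3.** *Part (a) of the Theorem holds.*

*Proof.* The function $1$ is fixed by $\mathbf d(U(\infty))$ and, by Lemma 1, by the $w_j$. These elements generate $K$. Hence $K^p$ fixes $L^{\otimes\Sigma_p}$. The union of these spaces is dense, so every nonzero subrepresentation has a nonzero vector fixed by some $K^p$.

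Let $c$ be a finitely supported column. For large $j$, let $g_j\in GL(\infty)$ replace $\lambda_j$ by $a\lambda_j+\lambda c$. By (3), $\Pi_\theta(\mathbf d(g_j))$ converges weakly to multiplication by $a^{i\beta}\Phi_a(S\lambda c)$. Thus $\Pi_\theta(G)''$ contains the multiplications by the $C$-invariant functions
$$\Phi_a(S\lambda c)\qquad\text{and}\qquad \mathbf e(\operatorname{tr}z\lambda h)\ \ \text{ or }\ \ \mathbf e(\tfrac12\operatorname{tr}\lambda^tR\lambda x).$$
By (4), countably many of these functions determine all the matrices $\lambda^*E_\alpha\lambda$, and also $z\lambda$ or $\lambda^tR\lambda$.

Suppose that $\lambda$ and $\lambda'$ have rank $m$ and give the same values. The matrices $\lambda^*E_\alpha\lambda$ are Gram matrices, so $\lambda'=u\lambda$ for a unitary $u$ commuting with $A$. The remaining invariant forces $u\in C$.

The matrices of rank $m$ form a conull set on which $C$ acts freely. Let $Y$ be a Borel cross-section. Our countably many functions separate the points of $Y$, so they generate $L^\infty(Y)=L^\infty(\Lambda)^C$. Moreover $F_\rho=L^2(Y;V_\rho)\ne0$.

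An intertwiner $F_\rho\to F_{\rho'}$ therefore commutes with $L^\infty(Y)$. So it is multiplication by a matrix function $k(\lambda)$ satisfying
$$k(u\lambda)=\rho'(u)k(\lambda)\rho(u)^{-1}.$$
It also commutes with permutations of the columns, so $k$ is constant by the Hewitt–Savage law. Thus $k\in\operatorname{Hom}_C(V_\rho,V_{\rho'})$, and Schur's lemma finishes the proof. ∎

## 4. The rank is finite

From now on $\Pi$ is an admissible factor representation. To prove (b), it suffices to find one subrepresentation equivalent to some $\Pi_{\theta,\rho}$. We may therefore assume that $\Pi$ is cyclic, so that its space is separable. Let $Q_p$ be the projection onto the $K^p$-fixed vectors.

**Lemma 4.** *There is a function $\varphi$ on $G$ such that*
$$Q_p\uparrow1,\qquad Q_p\Pi(s_kg)Q_p=\varphi(g)Q_p\quad(k\ge p).\tag{5}$$
*Moreover, for every $m$, the representation $\Pi$ is equivalent to a subrepresentation of $\Pi\circ s_m$.*

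*Proof.* The projection $Q_p$ lies in $\Pi(G)''$ and commutes with $\Pi(G_p)$. So $\lim Q_p$ is central and nonzero, hence equal to $1$.

Finite permutations of $\mathbb N$, acting in the same way on positive and negative indices, belong to $K$. For $k,l\ge p$, the elements $s_kg$ and $s_lg$ are conjugate by a permutation in $K^p$. Hence $Q_p\Pi(s_kg)Q_p$ does not depend on $k\ge p$, and $\Pi(s_kg)$ has a weak limit. This limit is central, so it is a scalar $\varphi(g)$.

Finally, choose permutations $u_k$ with $u_k(j)=j+m$ for $j\le k$. For $k,l\ge p$ we have $u_l^{-1}u_k\in K^p$. So $\Pi(u_k)$ converges strongly to an isometry $V$. Since $u_kg=s_m(g)u_k$ for large $k$, we get $V\Pi(g)=\Pi(s_mg)V$. ∎

Split the indices into two blocks: the extra and negative ones, and the positive ones. In all three cases, let $N\subset G$ be the abelian group of matrices $\mathbf n(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix}$. The spectral theorem and Kolmogorov's extension theorem give a projection-valued measure $\mathcal E$ such that
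$$\Pi(\mathbf n(x))=\int\mathbf e(\operatorname{tr}Xx)\,d\mathcal E(X).$$
Here $X$ runs over all infinite matrices whose rows have extra or negative indices and whose columns have positive indices. In cases (Sp) and (O) we also require $X^t=\varepsilon X$.

Let $\Gamma$ be the group of block diagonal elements $\gamma=\operatorname{diag}(g_-,g_+)$ of $G$. For bounded Borel functions $f$,
$$\Pi(\gamma)f(X)\Pi(\gamma)^{-1}=f(X\gamma),\qquad\text{where } X\gamma:=g_-^{-1}Xg_+ .$$
In particular, $\Gamma$ preserves $\mathcal E$-null sets. Write $X[I,I']$ for the submatrix with rows $-i$, $i\in I$, and columns $j\in I'$.

**Lemma 5.** *Let $I,I'\subset\mathbb N$ be $k$-element sets that are disjoint or equal. If they are equal in case (O), let $k$ be even. Then*
$$\mathcal E\{\det X[I,I']\ne0\}=\mathcal E\{\operatorname{rank}X\ge k\}.$$

*Proof.* Put $\Delta(X)=\det X[I,I']$. Then $\Delta(X\gamma)=\det(aXb)$, where $a$ consists of $k$ rows of $g_-^{-1}$ and $b$ of $k$ columns of $g_+$. Generic finitely supported $a$ and $b$ occur, subject only to $a=b^t$ when $I=I'$ in cases (Sp) and (O).

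It follows that $\Delta$ does not vanish identically on the orbit of any $X$ of rank at least $k$. When $a=b^t$, this is the fact that a symmetric or alternating form of rank at least $k$ has a nondegenerate $k$-dimensional subspace, with $k$ even in the alternating case.

The group $\Gamma_l=\Gamma\cap G_l$ is a connected complex Lie group. Let $Y_l$ be the set of $X$ such that $\Delta(X)=0$ but $\Delta\not\equiv0$ on $X\Gamma_l$. It remains to show that each $Y_l$ is null.

For every $X$, the set $\{\gamma\in\Gamma_l:X\gamma\in Y_l\}$ is either empty or the zero set of a nonzero holomorphic function. So it is Haar-null. By Fubini's theorem, some translate of $Y_l$ is $\mathcal E$-null, and hence so is $Y_l$. ∎

**Proposition 6.** *There is an integer $m\ge0$ such that, for $\mathcal E$-almost every $X$,*
$$\operatorname{rank}X=m\quad\text{and}\quad B:=X[\{1,\dots,m\},\{1,\dots,m\}]\text{ is invertible.}\tag{6}$$

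*Proof.* Apply Lemma 5 with $I=I'$ and $\min I>p$. It shows that $\mathcal E\{\operatorname{rank}X\ge k\}$ lies in $\Pi(G^p)''$ for every $p$. This projection is therefore central, so it is $0$ or $1$. (In case (O) only even $k$ are needed.) Thus the rank is almost everywhere a constant $m\le\infty$. If $m$ is finite, Lemma 5 gives (6).

Suppose that $m=\infty$. Fix a unit vector $\xi$ fixed by $K^p$, and give $X$ the probability law $\langle\mathcal E(\cdot)\xi,\xi\rangle$. For $q\ge1$ take
$$I'=\{p+1,\dots,p+2q\},\qquad I=\{p+2q+1,\dots,p+3q\}.$$
By Lemma 5, the row space $W\subset\mathbb C^{2q}$ of $X[I,I']$ has dimension $q$ almost everywhere. Since $K^p$ fixes $\xi$, the law of $W$ is $U(2q)$-invariant. Put
$$r(W)=\sup_{0\ne w\in W}\frac{|w_1|^2}{|w_2|^2+\dots+|w_{2q}|^2}.$$
Then $r/(1+r)$ is the squared length of the projection of the first basis vector onto $W$. So it has the law of
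$$\sum_{i\le q}|\zeta_i|^2\Big/\sum_{i\le2q}|\zeta_i|^2,$$
where the $\zeta_i$ are independent standard complex Gaussians. By the law of large numbers, $r\to1$ in probability as $q\to\infty$.

Fix $a>1$. Let $\gamma_a=\mathbf d(g)$, where $g$ multiplies the coordinate $p+1$ by $a$. This element does not depend on $q$, and it multiplies $r$ by $a^2$. Hence the projections $\mathcal E_q=\mathcal E\{a^{-1}<r<a\}$ satisfy
$$\mathcal E_q\xi\to\xi,\qquad \mathcal E_q\Pi(\gamma_a)^{-1}\xi\to0 .$$
So $\langle\Pi(\gamma_a)\xi,\xi\rangle=0$ for every $a>1$. This contradicts continuity at $a=1$. ∎

## 5. Finite rank forces the Weil representation

Fix $m$ as in Proposition 6. We define a subgroup $J=G^m\ltimes\mathcal H$ of $G$ that contains $N$, where $\mathcal H$ is a Heisenberg group. The subgroup $N\cap G_m\subset\mathcal H$ is central in $J$. Its spectral variable is the corner $Z$ of $X$, which is $\binom zB$ in case (GL) and $B$ otherwise.

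For each value of $Z$ with $B$ invertible, we also define representations $\omega_Z$ of $J\cap G_{m+p}$ on $L^{\otimes\Sigma_p}$. They are compatible as $p$ grows.

**Case (GL).** Order the indices in three blocks: the extra indices and $-1,\dots,-m$; those with $|j|>m$; and $1,\dots,m$. Let $J$ consist of the matrices
$$M=\begin{pmatrix}1_{n+m}&0&0\\h&g&0\\c&y&1_m\end{pmatrix},\qquad\text{and put}\qquad
\omega_Z(M)f(\lambda)=|\det g|^m\,\mathbf e\big(\operatorname{tr}Z(\lambda h+c)\big)f(\lambda g+y).$$
Matrix multiplication shows that $\omega_Z$ is a representation. The subgroup $\mathcal H$ is defined by $g=1$ and the vanishing of the extra columns of $h$.

Split $\lambda=(\lambda_-,\lambda_+)$ according to the sign of the column index. Take the Fourier transform in $\lambda_-$, with dual variable $\mu$. Then $\omega_Z(\mathbf n(x))$ becomes multiplication by $\mathbf e(\operatorname{tr}Xx)$, where $X=\binom Z\mu(1_m,\lambda_+)$.

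**Cases (Sp) and (O).** Let $J$ be the stabilizer of the basis columns $e_1,\dots,e_m$, and let $\mathcal H$ be its unipotent radical. Thus $\mathcal H$ is generated by the elements $\mathbf d\begin{pmatrix}1_m&y\\0&1\end{pmatrix}$ and by the $\mathbf n(x)$ with $x_{ij}=0$ whenever $i,j>m$.

Take the Weil representation (1) of $G_{m+p}$ with $R=2B$. The generators of $J\cap G_{m+p}$ act fibrewise over the first $m$ columns of the variable, and they depend strongly continuously on these columns. So each fibre carries a representation. Let $\omega_Z$ be the one on the fibre over $1_m$. Then $\omega_Z(\mathbf n(x))$ is multiplication by $\mathbf e(\operatorname{tr}Xx)$, where $X=(1_m,\lambda)^tB(1_m,\lambda)$.

In every case the formulas show the following.

* **(W1)** $\omega_Z\circ s_m=\omega$.
* **(W2)** The central subgroup $N\cap G_m$ acts by the character $Z$. The group $\mathcal H$ is generated by this subgroup and two vector subgroups whose commutators lie in it. These two act by all translations and all modulations of $\lambda$.
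* **(W3)** The spectral measure of $\omega_Z|_N$ is carried by matrices of rank $m$.

**Proposition 7.** *Let $\sigma$ be a factor representation of $J$ whose spectral measure on $N$ satisfies (6). Then there are compatible normal unital $*$-embeddings $\iota$ of the algebras $\mathcal B(L^{\otimes\Sigma_p})$, whose images generate $\sigma(J)''$, such that*
$$\sigma(s_mg)=\chi(\det g)\,\iota(\omega(g))\qquad(g\in G).$$
*Here $\chi$ is a continuous unitary character, and $\omega$ is the Weil representation for some $z$ or $R$.*

*Proof.* The centre of $J$ acts by scalars, so $Z$ is constant. By (W2) and the Stone–von Neumann theorem, there are unique normal embeddings $\iota$ such that $\sigma=\iota\circ\omega_Z$ on $\mathcal H$. Uniqueness makes them compatible. Their images generate $\sigma(\mathcal H)''$.

Put $\sigma_0=\iota\circ\omega_Z$ on all of $J$. We claim that $\sigma=\sigma_0$ on $N$. By (6) and (W3), both spectral measures are carried by matrices which, after the rows of $B$ are moved to the top, have the form
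$$X=\begin{pmatrix}B&X'\\X''&X''B^{-1}X'\end{pmatrix}.$$
The blocks $B$, $X'$, $X''$ are the spectral variables of $N\cap\mathcal H$, and on this subgroup $\sigma$ and $\sigma_0$ agree. These blocks determine $X$, so the claim follows.

Put $\kappa(g)=\sigma_0(g)^{-1}\sigma(g)$ for $g\in J$. Since $\mathcal H$ is normal, $\kappa(g)$ commutes with $\sigma(\mathcal H)$. Hence it commutes with $\sigma_0(J)\subset\sigma(\mathcal H)''$. So $\kappa$ is a continuous representation of $J$, and it is trivial on $\mathcal H$ and on $N$.

The normal subgroup of $G^m$ generated by $N\cap G^m$ is $\{\det=1\}$. Indeed, $SL_{2p}$, $Sp_{2p}$ and $SO_{2p}$ are connected with simple Lie algebras for $p\ge3$, and each $\mathbf t(h)$ is conjugate to an element of $N$.

Thus $\kappa$ factors through the determinant and has abelian image. It follows that $\kappa(g)$ commutes with $\sigma=\sigma_0\kappa$. It also lies in the factor $\sigma(J)''$, so it is a scalar. Hence $\sigma(J)''=\sigma(\mathcal H)''$, and (W1) gives the formula. ∎

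## 6. The vacuum is Gaussian

**Proposition 8.** *In Proposition 7, assume also that the $K^p$-fixed vectors, $p\ge m$, span a dense subspace. Then $\sigma\circ s_m$ is a multiple of some $\Pi_\theta$.*

*Proof.* **The vacuum is a pure product state.** For $a\in\mathcal B(L)$, let $a_j$ be the image under $\iota$ of $a$ acting in the $j$-th factor. For a transposition $(ij)$, the operator $\omega(\mathbf d((ij)))$ exchanges the factors $i$ and $j$.

Let $\xi,\eta$ be unit vectors fixed by $\sigma(s_mK^p)$. Conjugating by transpositions shows that $\langle a_j\xi,\eta\rangle$ does not depend on $j$ for $|j|>p$. So $a_j$ has a weak limit as $|j|\to\infty$. This limit is central in $\sigma(J)''$, hence scalar. The scalar equals $\langle a_j\xi,\xi\rangle$ for $|j|>p$, so it has the form $\operatorname{tr}(Da)$ for a density operator $D$ on $L$.

Similarly, fix $i$ with $|i|>p$. Then $\langle a_ib_j\xi,\xi\rangle$ is the same for all $j\ne i$ with $|j|>p$. Letting $j\to\infty$ shows that it equals $\operatorname{tr}(Da)\operatorname{tr}(Db)$. So the state of $\xi$ on the factors $i,j$ is $D\otimes D$.

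The exchange of these two factors preserves $\xi$ up to a phase. Its expectation in the state $D\otimes D$ is $\operatorname{tr}D^2$. Hence $\operatorname{tr}D^2=1$, so $D$ is the projection onto a unit vector $\psi$. It follows that $D_j\xi=\xi$ for $|j|>p$.

Let $H_0$ be the space of vectors fixed by all the $D_j$. The vectors fixed by the $D_j$ with $|j|>p$ form the space $L^{\otimes\Sigma_p}\otimes H_0$, and we have shown that the union of these spaces is dense. So the space of $\sigma$ is
$$\Big(\bigotimes_{j\in\Sigma}(L,\psi)\Big)\otimes H_0 ,$$
with $\iota$ acting on the first factor. The invariance of $\xi$ now gives
$$\chi(\det k)\,\omega(k)\,\psi^{\otimes\Sigma}=\psi^{\otimes\Sigma}\qquad(k\in K).\tag{7}$$

**The vector $\psi$ is Gaussian.** Let $x_1,\dots,x_{2m}$ be real coordinates on $\mathbb C^m$. Apply (7) to the real rotations of two columns of $\lambda$, and differentiate in the sense of distributions:
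$$\sum_a\partial_a\psi\otimes x_a\psi=\sum_ax_a\psi\otimes\partial_a\psi .$$
The distributions $x_a\psi$ are linearly independent, because $0\ne\psi\in L^2$. Pairing the second factor with a dual family of test functions gives
$$\partial_a\psi=\sum_bc_{ab}x_b\psi$$
for some constants $c_{ab}$. Substituting back gives $c_{ab}=c_{ba}$. So $\psi\exp(-\frac12\sum c_{ab}x_ax_b)$ has zero gradient, and is therefore a nonzero constant.

Next apply (7) to the element $k$ that multiplies one column by $e^{it}$. This gives $\chi(\det k)\psi(e^{it}v)=\psi(v)$. Setting $v=0$, we find $\chi(\det k)=1$. In case (GL) this means that $\chi=|\cdot|^{i\beta}$ for some real $\beta$.

In all cases it follows that $\psi(e^{it}v)=\psi(v)$. So $\psi$ is proportional to $\exp(-\frac12v^*Sv)$ for some matrix $S$. Since $\psi\in L^2$, we have $S+S^*>0$. A linear change of variable makes $S=1-2iA$ with $A$ Hermitian. This finishes case (GL).

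In the other two cases, (7) for $k=w_1$ shows that $\psi_A$ is an eigenvector of $\mathcal F$. By Lemma 1 its eigenvalue is $1$, so $\chi=1$. By the same lemma, $R=U\sqrt{1+4A^2}$, where $U=\varepsilon U^t$ is unitary and $UAU^*=-A^t$.

By the Takagi and Youla normal forms, there is a unitary $c$ with $c^tUc=P$. After the change of variable $v\mapsto cv$, the pair $(m,A)$ is a parameter in the sense of §2, and $R=P\sqrt{1+4A^2}$. ∎

## 7. Proof of part (b)

Decompose $\Pi|_J=\int^\oplus\sigma_\zeta\,d\zeta$ into factor representations. To do this, decompose a countable subgroup that is dense in each Lie group $J\cap G_p$. Almost every fibre then extends continuously to all these Lie groups.

Consider properties (5), for $p\ge m$, and (6). They amount to countably many relations among group operators, projections onto fixed vectors, and spectral projections. So they hold in almost every fibre.

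By Proposition 8, almost every $\sigma_\zeta\circ s_m$ is a multiple of some $\Pi_{\theta(\zeta)}$. In the tensor product model, $\Pi_\theta(s_kg)\to\varphi_\theta(g)$ weakly as $k\to\infty$. Comparison with (5) gives $\varphi_{\theta(\zeta)}=\varphi$. By Lemma 2, almost all the representations $\Pi_{\theta(\zeta)}$ are equivalent to a single $\Pi_\theta$.

After tensoring with the trivial representation on $\ell^2$, almost all the fibres $\sigma_\zeta\circ s_m$ become equivalent to $\infty\cdot\Pi_\theta$. Hence $\Pi\circ s_m$ is contained in a multiple of $\Pi_\theta$. By Lemma 4, so is $\Pi$.

By part (a), a multiple of $\Pi_\theta$ is a direct sum of the irreducible representations $\Pi_{\theta,\rho}$. So $\Pi$ contains one of them. Being a factor representation, $\Pi$ is a multiple of it. ∎

**Corollary** ([N2]; [N1, Theorem 0.2]). *A factor representation with a nonzero $K$-fixed vector is a multiple of some $\Pi_{\theta,\rho}$ with $\rho$ trivial.*

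Indeed, by the Hewitt–Savage law, the only $K$-fixed vectors in $L^2(\Lambda,\nu)$ are the constants.
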